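\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Strong and Fragile Dynamics from the Number of Saddles in the Potential Energy Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a criterion for \emph{strong} and \emph{fragile} behavior in the master equation description of jumps between inherent structures. It concerns the activation entropy, which measures the excess of the fragility index over its Arrhenius value. For any network and any observable, this entropy equals the entropy of parallel relaxation paths, minus the entropies of the saddles crossed in series and of the participating minima, plus a covariance that vanishes for a single relaxation mode. The remainder is bounded in terms of the nonexponentiality of the relaxation alone. It follows that in a network with $N$ saddles the effective barrier of every mode obeys the sharp bound $-dE_b/dT\le\ln 2N$. To leading order this is the only restriction on a barrier that rises on cooling: any such barrier with slope at most $\Sigma$ is realized with about $e^{\Sigma}$ saddles, even if no minimum has more than three. In particular, the smallest network that follows the Vogel-Fulcher-Tammann law down to a temperature $T$ near $T_0$ has $\ln N\simeq DT_0^2/(T-T_0)^2$. Many participating barriers are necessary for a fragile mode but are not sufficient, and a dominant global minimum does not by itself make the dynamics strong.
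\end{abstract}
\maketitle

\section{Introduction}

The relaxation time $\tau$ of a supercooled liquid rises by some sixteen decades on the way to the glass transition temperature $T_g$. It is customary to write $\tau=\nu^{-1}e^{E_b(T)/T}$, where $\nu$ is an attempt frequency and $k_B=1$. A liquid is called \emph{strong} if $E_b$ is nearly constant and \emph{fragile} if $E_b$ grows on cooling \cite{Angell}. The usual measure is the index $m=d\log_{10}\tau/d(T_g/T)$ at $T_g$, which is about 16 for Arrhenius behavior and 80 or more for fragile molecular liquids \cite{Bohmer}. Up to a factor $\ln10$, the excess over the Arrhenius value is $-dE_b/dT$, the activation entropy of Eyring \cite{Eyring}.

In the landscape picture \cite{Goldstein,Stillinger}, slow relaxation consists of jumps between local minima of the potential energy, or \emph{inherent structures}. The minima and the saddles joining them form a network, on which the dynamics is described by a master equation \cite{Angelani,Miller}. One would like to know which property of this network decides the fragility.

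Banerjee and Dasgupta \cite{BD} addressed this question for a 13-atom Morse cluster. They introduced an approximate effective barrier and a weight for the participation of each saddle in the relaxation. The full network, in which a few barriers around the global minimum carry the weight, was strong. After the four lowest minima were removed, the weight spread over many barriers and the dynamics became fragile. They concluded that fragility may arise when many minima and barriers take part. This leaves open how many are needed, whether their number suffices, and which temperature dependences a network can produce.

Several lines of work bear on these questions. Exact formulas for the slope of an Arrhenius plot go back to Tolman \cite{Tolman}, and related expressions exist for reaction networks \cite{Meskine} and first-passage times \cite{Jacobs}. Chattopadhyay and Uberuaga \cite{CU} recently obtained both the slope and the curvature for diffusion in a network. These formulas involve the energies of the minima and saddles, and they do not limit the fragility in terms of the size of the network. Fragility has been related to the number of minima by assuming the Adam-Gibbs relation \cite{Sastry,Ruocco}. It has also been correlated empirically with an activation entropy interpreted as a count of paths \cite{Entropy}. On the rigorous side, Holley and Stroock \cite{HS} showed that the longest relaxation time of a finite Metropolis chain stays within temperature-independent factors of an Arrhenius law. Their estimate controls $\tau$ but not its slope.

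Here we answer the three questions within the network model. In Section \ref{sec.Master} we express the activation entropy of any correlation function through the distributions of participating minima and saddles [Eq.~\eqref{eq.Main}], and deduce sharp bounds that contain no energies [Eqs.~\eqref{eq.ModeBound} and \eqref{eq.Lipschitz}]. Section \ref{sec.Construction} establishes the converse by constructing networks with a prescribed $E_b(T)$. The consequences for strong and fragile behavior are drawn in Section \ref{sec.StrongFragile} and compared with Ref.~\cite{BD} in Section \ref{sec.Comparison}. The proofs are given in Appendices \ref{app.Energy}--\ref{app.Spectra}.

\section{Master equation and the activation entropy of a network}\label{sec.Master}

Consider a connected network of $n\ge2$ minima $a$ and $N$ saddles $s$, with energies $V_a$ and $V_s$. Several saddles may join the same pair of minima. With $\beta=1/T$, put
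\begin{equation}
\pi_a=g_ae^{-\beta V_a}/Z,\qquad c_s=\gamma_se^{-\beta V_s}/Z,
\end{equation}
where $Z$ normalizes the Boltzmann distribution $\pi$. The rate of leaving $a$ over an adjacent saddle $s$ is $c_s/\pi_a$. The positive prefactors $g_a$ and $\gamma_s$ are independent of temperature and otherwise arbitrary. This includes the harmonic rates of Refs.~\cite{Angelani,BD}. Observables evolve under $e^{-t\mathcal L}$, where
\begin{equation}
(\mathcal Lf)_a=\frac1{\pi_a}\sum_{s=(ab)}c_s(f_a-f_b).
\end{equation}
Brackets denote averages over $\pi$, so that $\langle f\mathcal Lf\rangle=\sum_sc_s(\nabla_sf)^2$, with $\nabla_sf$ the difference of $f$ across $s$. The inverses of the nonzero eigenvalues of $\mathcal L$ are the mode relaxation times $\tau_k$. The longest is denoted by $\tau_*$.

\subsection{Correlation function}

Let $\phi$ be a nonconstant observable, such as a component of the stress. Its values at the minima do not depend on temperature, except that we shift and scale them to make $\langle\phi\rangle=0$ and $\langle\phi^2\rangle=1$. Its correlation function and relaxation time are
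\begin{equation}
C(t)=\langle\phi\, e^{-t\mathcal L}\phi\rangle=\sum_kw_ke^{-t/\tau_k},\quad
\tau=\int_0^\infty\! C\,dt .
\end{equation}
We also allow $\phi$ to be an eigenfunction of $\mathcal L$ followed in temperature, in which case $\tau=\tau_k$.

Let $u$ be the solution of $\mathcal Lu=\phi/\tau$ with $\langle u\rangle=0$, and put $d_s=|\nabla_su|$. Since $\langle\phi u\rangle=1$, the quantities
\begin{equation}
p_a=\pi_a\phi_a^2,\qquad q_s=\tau c_sd_s^2
\end{equation}
are probability distributions. They measure the participation of minima and of saddles. Terms with $p_a=0$ or $q_s=0$ are omitted from averages over these distributions.

The ratio $x_a=u_a/\phi_a$ is the integrated relaxation time of the mean of $\phi$ for trajectories started at $a$, in units of $\tau$. Its mean under $p$ is 1, and its variance satisfies
\begin{equation}
\delta^2\equiv\sum_ap_a(x_a-1)^2\le\langle(u-\phi)^2\rangle
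=\frac{\int_0^\infty tC\,dt}{\tau^2}-1. \label{eq.delta}
\end{equation}
Thus $\delta$ is controlled by the shape of $C(t)$, and $\delta=0$ for a single mode.

The slope $E=d\ln\tau/d\beta$ is given by a formula of Tolman's type (Appendix \ref{app.Energy}),
\begin{equation}
E=\sum_sq_sV_s-\sum_ap_aV_a-2\,\mathrm{Cov}_p(x,V). \label{eq.Slope}
\end{equation}
We define the mean attempt frequency $\nu_\phi$ and the activation entropy $S$ by
\begin{align}
\ln\nu_\phi&=\sum_sq_s\ln\gamma_s-\sum_ap_a\ln g_a,\\
S&=\beta E-\ln(\nu_\phi\tau).
\end{align}
The fragility index is then $m=\log_{10}(\nu_\phi\tau)+S/\ln10$. If all minima have the same prefactor, and likewise all saddles, $\nu_\phi$ is a constant and $S=-dE_b/dT$.

\subsection{Relaxation paths}

Direct each saddle toward the lower value of $u$, and let it carry the current $J_s=\tau c_sd_s$. The net current out of $a$ is $\tau\pi_a(\mathcal Lu)_a=\pi_a\phi_a$, and the current has no directed cycles. By the flow decomposition theorem \cite{FF}, it is a finite sum of currents $y_P>0$ along directed paths $P$. Each path starts at a minimum with $\phi>0$ and ends at one with $\phi<0$. The paths through $s$ carry $J_s$ in total, and those starting or ending at $a$ carry $\pi_a|\phi_a|$. Our results hold for every such decomposition.

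Let $U_P=\sum_{s\in P}d_s$ be the drop of $u$ along $P$. The weights $\omega_P=y_PU_P$ sum to 1, and
\begin{equation}
q_s=\sum_{P\ni s}\omega_P\,\frac{d_s}{U_P}. \label{eq.Mixture}
\end{equation}
With $H$ the Shannon entropy, we define
\begin{align}
H_{\rm ser}&=-\sum_P\omega_P\sum_{s\in P}\frac{d_s}{U_P}\ln\frac{d_s}{U_P},\\
H_{\rm par}&=H(q)-H_{\rm ser}.
\end{align}
Both are nonnegative, the second by Eq.~\eqref{eq.Mixture} and the concavity of $H$. For $M$ identical disjoint paths of $\ell$ equal steps, $H_{\rm par}=\ln M$ and $H_{\rm ser}=\ln\ell$.

\subsection{Activation entropy}

Our first result, proved in Appendix \ref{app.Entropy}, is the following. \emph{For every network, observable and temperature,}
\begin{equation}
S=H_{\rm par}-H_{\rm ser}-H(p)+X+R, \label{eq.Main}
\end{equation}
\emph{where}
\begin{gather}
X=2\,\mathrm{Cov}_p\big(x,\ \ln|\phi|-\beta V\big),\\
-\sqrt2\,\delta-2\delta^2\le R\le\ln4+3\delta^2. \label{eq.Remainder}
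\end{gather}

Parallel paths therefore raise the fragility, while saddles in series and additional participating minima lower it. The term $X$ is positive when the slowly relaxing minima tend to be deep or to carry large values of $|\phi|$.

The bounds on $R$ involve neither the size of the network nor its energies. For a single mode, $X=0$ and $0\le R\le\ln4$, so the three entropies fix $S/\ln10$ to within $0.61$. For the moments of a stretched exponential with exponent $1/2$, Eq.~\eqref{eq.delta} gives $\delta^2\le2$, and $R$ contributes between $-2.7$ and $3.3$ to $m$.

The result extends to a sum of $\ell$ autocorrelation functions, such as the three-component stress correlation and the overlap function of Ref.~\cite{BD}. One places each component, with its mean removed, on a separate copy of the network, which multiplies $n$ and $N$ by $\ell$. Connectivity is used only to solve for $u$, and this can be done on each copy.

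\subsection{Bounds from the number of saddles}

Our second result follows from Eq.~\eqref{eq.Main} (Appendix \ref{app.Bounds}). \emph{For every relaxation mode,}
\begin{equation}
-H(p)-H(q)\le S\le H(q)+\ln2\le\ln2N. \label{eq.ModeBound}
\end{equation}
The upper bound is attained for every $N$. Two identical minima joined by $N$ identical saddles of height $B$ have $\tau=e^{\beta B}/(2N\nu_\phi)$, so that $S=\ln2N$.

From now on let $\nu=\max_s\gamma_s/\min_ag_a$ and $E_b=T\ln(\nu\tau_k)$. Since $\nu_\phi\le\nu$, we have $-dE_b/dT\le S$. Integration gives, for every mode and all $T<T'$,
\begin{equation}
E_b(T)-E_b(T')\le(T'-T)\ln2N. \label{eq.Lipschitz}
\end{equation}
No choice of energies or connectivity can make the barrier rise faster on cooling.

For a general observable, with $\phi_{\max}=\max_a|\phi_a|$, the corresponding bound is
\begin{align}
S\le{}&\ln N+\delta\ln\Big(n\,\phi_{\max}\frac{g_{\max}}{g_{\min}}\Big)\nonumber\\
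&+\ln4+3\sqrt2\,\delta+3\delta^2. \label{eq.GeneralBound}
\end{align}
Some dependence on the observable is unavoidable. Appendix \ref{app.Bounds} gives an example with five minima and $\delta=1/3$ in which $S$ is arbitrarily large.

\section{Construction of networks with a prescribed barrier}\label{sec.Construction}

We now show that Eq.~\eqref{eq.Lipschitz} is essentially the only constraint. Let $\mathcal E(T)\ge0$ be any function on an interval $[T_-,T_+]$, with $T_->0$, such that
\begin{equation}
0\le\mathcal E(T)-\mathcal E(T')\le\Sigma\,(T'-T)\quad(T<T') \label{eq.Target}
\end{equation}
for some $\Sigma>0$. No convexity is assumed, so fragile-to-strong crossovers are included. Put
\begin{equation}
L=\Big\lceil\frac{\Sigma}{\ln2}\Big\rceil,\quad M=2^L,\quad
K=\Big\lceil4\Sigma\,\frac{T_+-T_-}{T_-}\Big\rceil .
\end{equation}
Our third result is that \emph{there is a network with equal prefactors and $N\le6Ke^{\Sigma}$ for which}
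\begin{equation}
\big|\ln(\nu\tau_*)-\mathcal E(T)/T\big|\le1 \label{eq.Realization}
\end{equation}
\emph{throughout the interval. If the right side is replaced by $1+2\ln(L+1)$, the same holds for a network with $N\le12Ke^\Sigma$ in which no minimum has more than three saddles and no two minima share more than one.}

In both constructions we set $g_a=\gamma_s=1$. For $j=1,\dots,K$, define
\begin{gather}
T_j=T_-+j(T_+-T_-)/K,\nonumber\\
B_j=\mathcal E(T_j),\qquad B_j'=B_j+T_j\ln M .
\end{gather}

The first network is a star. Its center is a minimum of any energy $V_0\le0$. For each $j$ there are two identical outer minima of energy 0. Each is joined to the center by one saddle of energy $B_j$ and by $M$ saddles of energy $B_j'$, and so has the escape rate
\begin{equation}
\Gamma_j=e^{-B_j/T}+Me^{-B_j'/T}. \label{eq.Gamma}
\end{equation}
The single low saddle dominates below $T_j$, and the many high ones above $T_j$. The $j$th pair reproduces $\mathcal E$ near $T_j$ and never relaxes more slowly than the target.

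In the second network, the bundles of saddles and the center are replaced by binary trees. Both spectra are analyzed in Appendix \ref{app.Spectra}. In both networks the global minimum can be made to carry as nearly all of the Boltzmann weight as desired.

The star also realizes the target through a correlation function. Let $\phi$ take the values $\pm1$ on the two members of each pair and vanish at the center. Then $C(t)=K^{-1}\sum_je^{-\Gamma_jt}$, so $\tau_*/K\le\tau\le\tau_*$.

Together, Eqs.~\eqref{eq.Lipschitz} and \eqref{eq.Realization} characterize the barriers of large networks. Let $e(T)\ge0$ be nonincreasing on $[T_-,T_+]$, and let $\Lambda\to\infty$. \emph{There are networks with $\ln N\le\Lambda+o(\Lambda)$ and $T\ln(\nu\tau_*)/\Lambda\to e(T)$ if and only if $e(T)-e(T')\le T'-T$ for all $T<T'$.} Necessity is Eq.~\eqref{eq.Lipschitz}. Sufficiency follows on taking $\mathcal E=\Lambda e$ and $\Sigma=\Lambda$, since then $K=O(\Lambda)$.

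\section{Strong and fragile behavior in the network model}\label{sec.StrongFragile}

By Eq.~\eqref{eq.Main}, a relaxation process with bounded $\delta$ has a large activation entropy if and only if $H_{\rm par}+X$ greatly exceeds $H_{\rm ser}+H(p)$. For a single mode, Eq.~\eqref{eq.ModeBound} shows that this requires at least $e^{S}/2$ effectively participating saddles, counted as $e^{H(q)}$.

A mode in which few minima and saddles participate has small $|S|$. For equal prefactors $dS=\beta\,dE$, so the same bounds limit the bending of the Arrhenius plot. If that plot is convex on $[T_-,T_+]$, its slope changes there by at most $T_+\ln(2Nn^2)$. Here we have used $S\ge-2\ln n$, which holds because a path contains fewer than $n$ saddles.

Many participating barriers are not sufficient. Take $2^L$ identical minima on a hypercube, with a barrier $B$ on every edge, and let $\phi=\pm1$ according to the first coordinate. Then $2^{L-1}$ saddles participate equally, yet $\tau=e^{\beta B}/(2\nu)$ is exactly Arrhenius. The gain $H_{\rm par}=(L-1)\ln2$ is canceled by $H(p)=L\ln2$.

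A dominant global minimum does not imply strong behavior either, as the networks of Section \ref{sec.Construction} show. It does enforce strong behavior if it offers every other minimum a shortcut. To see this, add to any network a deep minimum 0. Join it to each old minimum $a$ by a saddle of energy $V_a+B_0$ and prefactor $\nu_0g_a$. Every old minimum now decays to 0 at the rate $\Gamma=\nu_0e^{-\beta B_0}$. Each old mode, extended by zero, remains a mode, with its rate increased by $\Gamma$. The one new mode is constant on the old minima and has the rate $\Gamma/\pi_0$. Hence
\begin{equation}
\pi_0/\Gamma\le\tau_*\le1/\Gamma ,
\end{equation}
which is an Arrhenius law when $\pi_0\simeq1$. Removing the deep minimum restores the original network, which may be arbitrarily fragile. This is a solvable version of the change observed in Ref.~\cite{BD}.

Finally, consider the Vogel-Fulcher-Tammann (VFT) law, $\ln(\nu\tau)=DT_0/(T-T_0)$. Let $N_{\min}$ be the least number of saddles for which $\ln(\nu\tau_*)$ follows this law to within 1 on $[T_-,T_+]$. Put $z=(T_--T_0)/T_0$, and let $z\to0^+$ at fixed $D$, $T_0$ and $T_+$.

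The VFT barrier $\mathcal E=DT_0+DT_0^2/(T-T_0)$ obeys Eq.~\eqref{eq.Target} with $\Sigma=D/z^2$. The star therefore gives $\ln N_{\min}\le D/z^2+O(|\ln z|)$. In the other direction, Eq.~\eqref{eq.Lipschitz} applied between $T_-$ and $T_-+T_0z^{3/2}$ gives
\begin{equation}
\ln2N_{\min}\ge\frac{D}{z^2(1+\sqrt z)}-\frac{2T_+}{T_0z^{3/2}} .
\end{equation}
We conclude that
\begin{equation}
\ln N_{\min}=\frac{DT_0^2}{(T_--T_0)^2}\,\big[1+O(\sqrt z)\big]. \label{eq.VFT}
\end{equation}
To leading order, then, $N$ saddles can sustain the VFT law up to $\ln(\nu\tau_*)=\sqrt{D\ln N}$ and no further. An estimate of $\tau_*$ itself to within a power of $N$, in the manner of Ref.~\cite{HS}, would force $\ln N$ to grow only as $1/z$.

\section{Comparison with the results for the Morse cluster}\label{sec.Comparison}

In our notation, the effective barrier and the saddle weights of Banerjee and Dasgupta are
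\begin{equation}
\bar E=\sum_kw_kE_k,\qquad\mathcal W_s=\sum_kw_kq_s^{(k)},
\end{equation}
where $E_k$ and $q^{(k)}$ belong to the $k$th mode. They obtained $E_k$ by neglecting the temperature dependence of the eigenvectors, a step that is exact by the Hellmann-Feynman theorem. The average $\bar E$, however, generally differs from the true slope $E$ of Eq.~\eqref{eq.Slope}. The latter weights the modes by $w_k\tau_k/\tau$ and includes the variation of $w_k$.

Their qualitative reading of the weights can now be made an inequality. Average Eq.~\eqref{eq.ModeBound} over the modes with weights $w_k$, and use the concavity of $\ln$ and of $H$. For every observable this gives
\begin{equation}
\beta\bar E-\ln(\nu\tau)\le H(\mathcal W)+\ln2 .
\end{equation}
The spreading of $\mathcal W$ over many barriers is thus required for $\bar E$ to exceed $T\ln(\nu\tau)$ by many times $T$.

The bound also sets the scale of the effect. The restricted network of Ref.~\cite{BD} has 70 saddles. For each of its modes, at any temperature, $\beta E/\ln10$ exceeds $\log_{10}(\nu_\phi\tau)$ by at most $\log_{10}140<2.2$. In contrast, a mode with $m=80$ at $\nu_\phi\tau=10^{16}$ needs at least $5\times10^{63}$ saddles. A network small enough to be listed can give a visibly curved Arrhenius plot. Its modes cannot have the fragility of such a liquid unless the excess is supplied by the vibrational prefactor $\nu_\phi$.

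\section{Conclusion}

Within the master equation description, the activation entropy is determined, up to a bounded remainder, by three entropies of the relaxation current and one covariance. The logarithm of the number of saddles bounds the rate at which the barrier of a mode can rise on cooling. To leading order, every rising barrier compatible with this bound occurs. This replaces the qualitative link between fragility and the number of participating barriers \cite{BD} by a sharp inequality with a converse.

The results assume detailed balance and temperature-independent energies and prefactors. They apply to mode times and integrated correlation times, and not directly to fitted stretched-exponential parameters. The networks of Section \ref{sec.Construction} are abstract, and we have not shown that they arise from a pair potential. It would be interesting to evaluate the terms of Eq.~\eqref{eq.Main} for networks sampled from simulated liquids.

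\appendix

\section{Activation energy}\label{app.Energy}

Put $\tilde\pi_a=Z\pi_a$ and $\tilde c_s=Zc_s$. Their logarithmic derivatives with respect to $\beta$ are $-V_a$ and $-V_s$. For a temperature-independent observable $\psi$ with thermal mean $\bar\psi$, we have $\tau=G/A$, where
\begin{align*}
A&=\sum_a\tilde\pi_a(\psi_a-\bar\psi)^2,\\
G&=\max_v\Big[2\sum_a\tilde\pi_a(\psi_a-\bar\psi)v_a-\sum_s\tilde c_s(\nabla_sv)^2\Big].
\end{align*}
Indeed, the maximizer solves $\mathcal Lv=\psi-\bar\psi$.

At the temperature considered, take $\psi=\phi$. Then $v=\tau u$, $A=Z$ and $G=Z\tau$. By stationarity, $G$ may be differentiated at fixed $v$. The terms containing $d\bar\psi/d\beta$ vanish, because they are multiplied by $\langle\phi\rangle$ or $\langle u\rangle$. Thus
\begin{align*}
\frac{d\ln A}{d\beta}&=-\sum_ap_aV_a,\\
\frac{d\ln G}{d\beta}&=\sum_sq_sV_s-2\sum_ap_ax_aV_a ,
\end{align*}
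and the difference is Eq.~\eqref{eq.Slope}.

For a mode, $\tau_k$ is a stationary value of the quotient $\sum_a\tilde\pi_af_a^2/\sum_s\tilde c_s(\nabla_sf)^2$. Differentiation at fixed $f$ gives Eq.~\eqref{eq.Slope} with $x_a=1$.

Level crossings cause no difficulty. The operator $\mathcal L$ is similar to a real symmetric matrix that is analytic in $\beta$. The eigenvalues and orthonormal eigenvectors of such a matrix can be chosen analytic in $\beta$ \cite{Kato}, and our formulas hold on each branch. The ordered times $\tau_k$ are continuous and piecewise analytic, which justifies the integration leading to Eq.~\eqref{eq.Lipschitz}.

\section{Derivation of the expression for the activation entropy}\label{app.Entropy}

The definitions of $q$ and $p$ give
\begin{align*}
\beta V_s&=\ln(\gamma_s\tau/Z)+\ln(d_s^2/q_s),\\
\beta V_a&=\ln(g_a/Z)+\ln(\phi_a^2/p_a).
\end{align*}
Inserting these into the first two terms of Eq.~\eqref{eq.Slope}, we find
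\begin{align}
S={}&H(q)-H(p)-2\beta\,\mathrm{Cov}_p(x,V)\nonumber\\
&+\sum_sq_s\ln d_s^2-\sum_ap_a\ln\phi_a^2 . \label{eq.B1}
\end{align}
The task is to compare the last two sums, one over saddles and one over minima.

Let $F(\xi)=\xi\ln\xi^2$, an odd function with $F(0)=0$. By Eq.~\eqref{eq.Mixture},
\begin{equation}
\sum_sq_s\ln d_s^2=\sum_Py_PF(U_P)-2H_{\rm ser}. \label{eq.B2}
\end{equation}
For a path from $a$ to $b$ we have $U_P=u_a-u_b>0$. Define
\begin{gather*}
\rho_P=F(U_P)-F(u_a)+F(u_b),\\
R_1=\sum_Py_P\rho_P,\qquad R_2=\sum_ap_aF(x_a).
\end{gather*}
Collecting the paths by their endpoints gives
\begin{align}
\sum_Py_PF(U_P)&=R_1+\sum_a\pi_a\phi_aF(u_a)\nonumber\\
&=R_1+R_2+\sum_ap_ax_a\ln\phi_a^2 . \label{eq.B3}
\end{align}
Since $\sum_ap_ax_a=1$, Eqs.~\eqref{eq.B1}--\eqref{eq.B3} yield Eq.~\eqref{eq.Main} with $R=R_1+R_2$.

\emph{Bounds on $R_1$.} We use the approximate additivity of $F$, familiar from the work of Kalton and Peck \cite{KP}. Let $h(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$. For $\xi,\eta\ge0$ with $\xi+\eta>0$,
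\begin{equation}
F(\xi+\eta)-F(\xi)-F(\eta)=2(\xi+\eta)\,h\Big(\frac{\xi}{\xi+\eta}\Big). \label{eq.B4}
\end{equation}
The numbers $u_a$ and $-u_b$ have the positive sum $U_P$, so at most one of them is negative. If neither is, Eq.~\eqref{eq.B4} gives $0\le\rho_P\le U_P\ln4$, and we set $\zeta_P=0$. Otherwise they equal $-\zeta_P$ and $U_P+\zeta_P$ for some $\zeta_P>0$, and
\[
\rho_P=-2(U_P+\zeta_P)\,h\Big(\frac{\zeta_P}{U_P+\zeta_P}\Big)\le0 .
\]
In either case $\rho_P\le U_P\ln4$, so $R_1\le\ln4$.

The inequality $\ln(1/\theta)\le(1-\theta)/\sqrt\theta$ implies $h(\theta)\le\sqrt{2\theta(1-\theta)}$. Hence $\rho_P\ge-2\sqrt{2U_P\zeta_P}$ in both cases. A path has $\zeta_P>0$ exactly when $u$ and $\phi$ have opposite signs at one of its endpoints. Therefore
\[
\sum_Py_P\zeta_P=\sum_{x_a<0}p_a|x_a|\le\frac{\delta^2}4,
\]
where we used $4|x|\le(x-1)^2$ for $x<0$. The Cauchy-Schwarz inequality and $\sum_Py_PU_P=1$ now give $R_1\ge-\sqrt2\,\delta$.

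\emph{Bounds on $R_2$.} For all real $x$,
\begin{equation}
-2(x-1)^2\le F(x)-2(x-1)\le3(x-1)^2. \label{eq.B5}
\end{equation}
For $x>0$ this follows from $1-1/x\le\ln x\le x-1$, and the case $x=0$ is immediate. For $x=-\xi<0$, the middle expression is $2+2\xi-2\xi\ln\xi$. It is at most $3+2\xi$, because $-\xi\ln\xi\le1/e$. It is at least $2+4\xi-2\xi^2$, because $\ln\xi\le\xi-1$. This proves Eq.~\eqref{eq.B5}. Averaging it over $p$ gives $-2\delta^2\le R_2\le3\delta^2$, which completes the proof of Eq.~\eqref{eq.Remainder}.

\section{Derivation of the bounds}\label{app.Bounds}

For a mode, $u=\phi$ and $X=R_2=0$. The lower bound in Eq.~\eqref{eq.ModeBound} follows from $R_1\ge0$ and $H_{\rm ser}\le H(q)$.

For the upper bound, put $\theta_P=\phi_a/U_P$ for a path from $a$ to $b$. Equation \eqref{eq.B4} gives $R_1=2\sum_P\omega_Ph(\theta_P)$. Collecting paths by their endpoints again, we have
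\begin{align*}
-H(p)&=\sum_P\omega_P\big[\theta_P\ln p_a+(1-\theta_P)\ln p_b\big]\\
&\le-\sum_P\omega_Ph(\theta_P).
\end{align*}
The last step is Gibbs' inequality together with $p_a+p_b\le1$. Thus $R_1-H(p)\le\ln2$, and
\[
S\le H(q)-2H_{\rm ser}+\ln2\le H(q)+\ln 2.
\]

For a general observable, let $\sigma$ denote the standard deviation under $p$. Up to a constant, $\ln|\phi|-\beta V$ equals $\ln p-\ln|\phi|-\ln g$. Hence
\[
|X|\le2\delta\big[\sigma(\ln p)+\sigma(\ln|\phi|)+\sigma(\ln g)\big].
\]
For $\xi\geq0$, the $p$-probability that $np_a<e^{-\xi}$ is at most $e^{-\xi}$. So $-\ln p$ is the sum of a variable in $[0,\ln n]$ and a nonnegative variable with second moment at most 2. It follows that $\sigma(\ln p)\le\frac12\ln n+\sqrt2$.

Likewise, the $p$-probability that $\phi_a^2<e^{-\xi}$ is at most $e^{-\xi}$, because $p_a=\pi_a\phi_a^2$. This gives $\sigma(\ln\phi^2)\le\ln\phi_{\max}+\sqrt2$. Finally, $\sigma(\ln g)\le\frac12\ln(g_{\max}/g_{\min})$. Altogether
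\[
|X|\le\delta\big[\ln(n\phi_{\max}g_{\max}/g_{\min})+3\sqrt2\big].
\]
With $H_{\rm par}\le\ln N$ and Eq.~\eqref{eq.Remainder}, this proves Eq.~\eqref{eq.GeneralBound}.

To see that $X$ matters, attach two pairs of identical minima to a center, each minimum by a single saddle, with equal prefactors. Let the second pair lie $\Delta$ above the first and, at the temperature considered, escape twice as fast. Choose $\phi$ to be odd on each pair and zero at the center, with $p_a=1/4$ on each outer minimum. Then $x=4/3$ on the first pair and $x=2/3$ on the second. Hence $\delta=1/3$ and $X=\beta\Delta/6$, while all other terms in Eq.~\eqref{eq.Main} remain bounded as $\Delta\to\infty$.

\section{Relaxation times of the constructed networks}\label{app.Spectra}

Write Eq.~\eqref{eq.Gamma} as $\Gamma_j=e^{-B_j/T}+e^{-B_j''/T}$, where $B_j''=B_j-(T-T_j)\ln M$. By Eq.~\eqref{eq.Target} and $\ln M\ge\Sigma$, we have $B_j\le\mathcal E(T)$ for $T\le T_j$, and $B_j''\le\mathcal E(T)$ for $T\ge T_j$. Thus, for all $j$ and $T$,
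\begin{equation}
\min(B_j,B_j'')\le\mathcal E(T). \label{eq.D1}
\end{equation}
Given $T$, choose $j$ with $0\le T_j-T\le(T_+-T_-)/K$. Then $B_j''\ge B_j\ge\mathcal E(T)-T_-/4$. Combining the two estimates gives
\begin{equation}
\frac{\mathcal E(T)}T-\ln2-\frac14\le\ln\max_j\frac1{\Gamma_j}\le\frac{\mathcal E(T)}T. \label{eq.D2}
\end{equation}

\emph{The star.} Functions that vanish at the center form a subspace of codimension one. On it, $\langle f\mathcal Lf\rangle\ge\langle f^2\rangle\min_j\Gamma_j$. By the min-max principle, the smallest nonzero eigenvalue is at least $\min_j\Gamma_j$. The odd function supported on the $j$th pair is an eigenfunction with eigenvalue $\Gamma_j$. Hence $\tau_*=\max_j\Gamma_j^{-1}$, whatever the value of $V_0$, and Eq.~\eqref{eq.D2} proves Eq.~\eqref{eq.Realization}. Since $2\le M\le2e^\Sigma$, the number of saddles is $2K(M+1)\le6Ke^\Sigma$.

\emph{The sparse network.} The center is replaced by a rooted tree with $K(M+1)$ leaves, in which each internal node has two children. If its depth is $I$, a node at depth $i$ is given the energy $-(I+1-i)\Delta$.

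For each $j$ there is also a trap, which is a complete binary tree with levels $i=0,\dots,L$. The $2^i$ minima at level $i$ have energy $iB_j'/L$. In all the trees, the saddle between a parent and a child has the energy of the child.

Each of the $M$ leaves of trap $j$ is joined to a central leaf by a saddle of energy $B_j'$. The root of the trap is joined to a central leaf by a saddle of energy $B_j$. Every central leaf is used once. No minimum then has more than three saddles, and $N=K(5M+1)-2\le12Ke^\Sigma$.

As $\Delta\to\infty$, the rates of moving away from the central root, or from the center into a trap, tend to zero uniformly in $T$. The matrix $\mathcal L$ tends to a block-triangular matrix. Its eigenvalues are a simple 0, the value 1, and the eigenvalues of the traps with absorbing exits. By the continuity of eigenvalues,
\begin{equation}
\tau_*\to\max\big(1,\ \max_j\tau^{(j)}\big) \label{eq.D3}
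\end{equation}
uniformly on $[T_-,T_+]$, where $\tau^{(j)}$ is the longest time of trap $j$.

By the Perron-Frobenius theorem, the slowest eigenfunction of a trap is positive and unique, so it depends only on the level. The trap therefore reduces to a chain. With $\kappa=2e^{-\beta B_j'/L}$, level $i$ has weight $\kappa^i$, and the conductance between levels $i-1$ and $i$ is $\kappa^i$. The exits have conductance $e^{-\beta B_j}$ at level 0 and $\kappa^L=e^{-\beta B_j''}$ at level $L$.

Let $r_i$ be the effective resistance from level $i$ to the exits. The inverse of the symmetrized generator of the chain is positive definite, with diagonal elements $\kappa^ir_i$ \cite{DS}. Its largest eigenvalue lies between any diagonal element and the trace, so
\[
r_0\le\tau^{(j)}\le\sum_{i=0}^L\kappa^ir_i .
\]
The outward route from level 0 conducts no better than its last link. Hence $r_0\ge1/\Gamma_j$.

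For the upper bound, suppose first that $\kappa\ge1$. The outward route alone gives $\kappa^ir_i\le L+1$. If instead $\kappa<1$, the outward and inward routes give, respectively,
\[
r_i\le(L+1)\kappa^{-L},\qquad r_i\le i\kappa^{-i}+e^{\beta B_j}.
\]
Since $B_j\ge0$, it follows that $\kappa^ir_i\le(L+1)e^{\beta\min(B_j,B_j'')}$. Using Eq.~\eqref{eq.D1} and $\mathcal E\ge0$, we obtain in both cases
\[
\Gamma_j^{-1}\le\tau^{(j)}\le(L+1)^2e^{\mathcal E(T)/T}.
\]
Equations \eqref{eq.D2} and \eqref{eq.D3} now give the stated accuracy, with strict inequality, for all sufficiently large $\Delta$.

Some saddles in these networks are level with an adjacent minimum. Raising all saddles by a small common amount $\epsilon$ removes this degeneracy and multiplies $\tau_*$ by $e^{\beta\epsilon}$. The stated accuracies are preserved when $\epsilon$ is small enough.

\begin{thebibliography}{99}
\bibitem{Angell} C.~A.~Angell, Science {\bf 267}, 1924 (1995).
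\bibitem{Bohmer} R.~B\"ohmer, K.~L.~Ngai, C.~A.~Angell and D.~J.~Plazek, J.~Chem.~Phys.~{\bf 99}, 4201 (1993).
\bibitem{Eyring} H.~Eyring, J.~Chem.~Phys.~{\bf 3}, 107 (1935).
\bibitem{Goldstein} M.~Goldstein, J.~Chem.~Phys.~{\bf 51}, 3728 (1969).
\bibitem{Stillinger} F.~H.~Stillinger and T.~A.~Weber, Phys.~Rev.~A {\bf 25}, 978 (1982).
\bibitem{Angelani} L.~Angelani, G.~Parisi, G.~Ruocco and G.~Viliani, Phys.~Rev.~Lett.~{\bf 81}, 4648 (1998).
\bibitem{Miller} M.~A.~Miller, J.~P.~K.~Doye and D.~J.~Wales, Phys.~Rev.~E {\bf 60}, 3701 (1999).
\bibitem{BD} S.~Banerjee and C.~Dasgupta, arXiv:1108.1580 (2011).
\bibitem{Tolman} R.~C.~Tolman, J.~Am.~Chem.~Soc.~{\bf 42}, 2506 (1920).
\bibitem{Meskine} H.~Meskine, S.~Matera, M.~Scheffler, K.~Reuter and H.~Metiu, Surf.~Sci.~{\bf 603}, 1724 (2009).
\bibitem{Jacobs} S.~Jacobs, J.~B.~Voits, N.~Frolov, U.~S.~Schwarz and L.~Gelens, arXiv:2601.03307 (2026), and references therein.
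\bibitem{CU} S.~Chattopadhyay and B.~P.~Uberuaga, arXiv:2607.22742 (2026).
\bibitem{Sastry} S.~Sastry, Nature {\bf 409}, 164 (2001).
\bibitem{Ruocco} G.~Ruocco, F.~Sciortino, F.~Zamponi, C.~De~Michele and T.~Scopigno, J.~Chem.~Phys.~{\bf 120}, 10666 (2004).
\bibitem{Entropy} \emph{The critical role of entropy in glass transition kinetics}, arXiv:2501.11857 (2025).
\bibitem{HS} R.~Holley and D.~Stroock, Commun.~Math.~Phys.~{\bf 115}, 553 (1988).
\bibitem{FF} L.~R.~Ford and D.~R.~Fulkerson, \emph{Flows in Networks} (Princeton University Press, Princeton, 1962).
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~II, Sec.~6.
\bibitem{KP} N.~J.~Kalton and N.~T.~Peck, Trans.~Amer.~Math.~Soc.~{\bf 255}, 1 (1979).
\bibitem{DS} P.~G.~Doyle and J.~L.~Snell, \emph{Random Walks and Electric Networks} (Mathematical Association of America, Washington, 1984).
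\end{thebibliography}
\end{document}
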